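\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Y}{Y(\mathfrak{gl}_n)}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorol}[lettertheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Bethe subalgebras with positive twist]{Simplicity of spectra for Bethe subalgebras in $\Y$ with positive twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Bethe subalgebra $B(C)\subset\Y$, for $C$ a regular positive diagonal matrix, has real simple spectrum on the tensor product of any two irreducible unitary modules. The product need not be irreducible or tame, and no parameter is assumed generic. If $C$ is positive but not regular, each eigenspace is irreducible over the centralizer of $C$. The result is optimal: an irreducible module has real spectrum for all positive $C$ only if it is a subquotient of such a product. The main tool is a local model for the spectrum in terms of triangular matrices with square zero.
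\end{abstract}
\maketitle

\section{Introduction}

\subsection{Yangians and Bethe subalgebras}
Let $n\geqslant2$. The Yangian $\Y$ is the Hopf algebra generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r}$, with
\[(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u),\qquad
\Delta t_{ij}(u)=\sum_k t_{ik}(u)\otimes t_{kj}(u).\]
The elements $E_{ij}=t_{ij}^{(1)}$ span a copy of $\gl_n$. For $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$, the quantum minor of $T(u)=(t_{ij}(u))$ is
\[t^I_J(u)=\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}\sigma\;t_{i_{\sigma(1)}j_1}(u)\cdots t_{i_{\sigma(k)}j_k}(u-k+1).\]
An invertible matrix $C=\operatorname{diag}(c_1,\dots,c_n)$, called the twist, defines the transfer matrices of the \emph{XXX} chain,
\[\tau_k(u)=\sum_{|I|=k}c_I\,t^I_I(u),\qquad c_I=\prod_{i\in I}c_i.\]
Their coefficients generate the Bethe subalgebra $B(C)$. It is commutative and commutes with the centralizer $\mathfrak k(C)$ of $C$ in $\gl_n$. We call $C$ \emph{positive} if all $c_i>0$, and \emph{regular} if the $c_i$ are distinct.

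All $\Y$-modules below are finite-dimensional. The spectrum of $B(C)$ is \emph{real} if the coefficients of the $\tau_k(u)$ have only real eigenvalues. It is \emph{simple} if all joint generalized eigenspaces are lines.

\subsection{Representations of $\Y$ and the \emph{XXX} chain}
A module is \emph{unitary} if $t_{ij}^{(r)}$ is adjoint to $t_{ji}^{(r)}$ for some positive definite Hermitian form. Evaluation modules with real parameters are unitary, and so are the more general skew modules.

A \emph{column} is a pair $[s,e]$ of complex numbers with $e-s\in\ZZ_{\geqslant0}$. It has \emph{beginning} $s$, \emph{end} $e$, \emph{length} $e-s$ and \emph{coset} $s+\ZZ$. To it corresponds the module $\Lambda^{e-s}\CC^n$ with $t_{ij}(u)=\delta_{ij}+E_{ij}/(u-s-1)$. For a finite multiset $\Gamma$ of columns, let $L(\Gamma)$ be the irreducible subquotient of the tensor product of these modules that contains the product of the highest vectors. We put $L(\Gamma)=0$ if some column is longer than $n$. Up to an automorphism $T(u)\mapsto f(u)T(u)$, which preserves $B(C)$, every irreducible module is $L(\Gamma)$ for a unique $\Gamma$ with lengths in $\{1,\dots,n-1\}$.

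\begin{definition}
For real columns of length at most $n$, write $[s,e]\prec[s',e']$ if
\[s'>e,\qquad\text{or}\qquad e'>s+n,\qquad\text{or}\qquad s'-s\text{ and }e'-e\text{ are positive integers}.\]
Each alternative implies $s<s'$ and $e<e'$, and it follows that $\prec$ is transitive. The \emph{width} of $\Gamma$ is the largest number of its pairwise incomparable columns. Equal columns count as incomparable.
\end{definition}

Mashanova-Golikova \cite{MG} proved that, for $n=2$, real diagonal twists and their limits give simple spectrum on the modules attached to disjoint real strings. These modules have width one. Ilin, Mashanova-Golikova and Rybnikov \cite{IMR} obtained a version for tame tensor products of skew $\Y$-modules, under an open condition on the evaluation parameters. For positive twists, Mukhin, Tarasov and Varchenko \cite{MTV1} proved reality of the spectrum on products of vector representations whose parameters form two $1$-separated real sets. Their cyclicity theorem \cite{MTV2} gives simplicity for such products when the separation is strict.

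\subsection{Main results}

\begin{lettertheorem}\label{A}
Let $V_1,V_2$ be irreducible unitary $\Y$-modules, and let $C$ be positive. Then $B(C)$ acts on $V_1\otimes V_2$ semisimply with real spectrum, and each joint eigenspace is an irreducible $\mathfrak k(C)$-module. In particular, the spectrum is simple if $C$ is regular.

If $V_2$ is trivial, the same holds for every invertible real diagonal $C$.
\end{lettertheorem}

No relation between $V_1$ and $V_2$ is assumed. For example, the theorem applies to $V_\lambda(z)\otimes V_\mu(w)$ for all partitions $\lambda,\mu$ and all real $z,w$. This includes $z=w$, the points where the product is reducible, and the periodic chain $C=1$.

The second result shows that no further irreducible modules can be added.

\begin{lettertheorem}\label{B}
Let $\Gamma$ be a multiset of columns with lengths in $\{1,\dots,n-1\}$. The following are equivalent:
\begin{enumerate}
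\item $B(C)$ has real spectrum on $L(\Gamma)$ for every positive $C$;
\item $B(C)$ has real simple spectrum on $L(\Gamma)$ for every regular positive $C$;
\item $L(\Gamma)$ is a subquotient of a tensor product of two irreducible unitary modules;
\item $\Gamma$ is real and has width at most two.
\end{enumerate}
If $C$ instead ranges over the real diagonal matrices with a fixed pattern of signs, both signs occurring, then each of \textup{(1)} and \textup{(2)} holds exactly when $\Gamma$ is real and has width at most one.
\end{lettertheorem}

For $n=2$ we use the notation of \cite{MG}. Thus $L(a,b)$ is the evaluation module with highest weight $(a,b)$, and $\mathcal B(x)$, $x\in Z'\simeq\mathbb RP^1$, is the closure of the family of Bethe subalgebras with real diagonal twist. At the identity matrix, $\mathcal B(x)$ is generated by $B(1)$ and $E_{11}-E_{22}$.

\begin{lettercorol}\label{Cor}
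Let $V=L(a_1,b_1)\otimes\dots\otimes L(a_r,b_r)$ be irreducible, with real $a_i>b_i$.
\begin{enumerate}
\item $\mathcal B(x)$ has real simple spectrum on $V$ for all $x$ given by positive matrices if and only if no point lies in three of the intervals $(b_i,a_i)$.
\item $\mathcal B(x)$ has simple spectrum on $V$ for all $x\in Z'$ if and only if no point lies in two of them.
\end{enumerate}
\end{lettercorol}

The ``if'' part of (2) is the theorem of \cite{MG}. The ``only if'' part shows that its hypothesis must be read as disjointness of intervals, as in the construction of the Hermitian form there. It is not enough that no union of two of the strings is a string: on $L(1,0)\otimes L(\frac32,\frac12)$ two eigenvalues merge at $c_2/c_1=-7\pm4\sqrt3$.

To prove Theorem \ref{A}, we encode an eigenvalue by a differential operator, following the idea of bispectral duality \cite{MTV3}. The monodromy of this operator and its two flags of solutions define a triangular matrix with square zero, and hence a perfect matching. If the matching gives a smooth point of the family of spectra, the eigenspace is irreducible. Otherwise we find another product of two unitary modules with the same eigenvalue, and show that this eigenvalue would have to branch under a real deformation. Reality of the spectrum forbids this.

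Our width extends to finite $n$ and to several cosets the width introduced by Gurevich \cite{G} for $p$-adic groups. Theorem \ref{A} implies that $V_1\otimes V_2$ has no repeated composition factors, as in his theorem on products of two ladder representations. Matchings compatible with a two-coloring appear in the formula of Rhoades and Skandera \cite{RS} for a product of two minors.

\subsection{Organization of the paper}
Section 2 collects known facts. Section 3 contains the main technical lemma on matchings. In Section 4 we construct the differential operator. In Section 5 we describe the family of spectra and its smooth points. Section 6 treats unitarity and proves the necessity of the bounds on the width. The main results are deduced in Section 7.

\section{Preliminaries}
Our general reference is \cite{M}. Put $A_k(u)=t^{1\dots k}_{1\dots k}(u)$.

\smallskip\noindent\textbf{(P1)} We have $\Delta t^I_J=\sum_Kt^I_K\otimes t^K_J$. On a unitary module the coefficients of $t^I_J$ and $t^J_I$ are adjoint.

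\smallskip\noindent\textbf{(P2)} Let $\mathrm S_k$ be the symmetrizer on $(\CC^n)^{\otimes k}$, and let
$h_k(u)=\operatorname{tr}C^{\otimes k}\,\mathrm S_kT_1(u+1)\cdots T_k(u+k)$.
The MacMahon identity \cite{CFR} says that
\[\sum_{j+k=r}(-1)^j\tau_j(u+j)h_k(u+j)=\delta_{r0}.\]

\noindent\textbf{(P3)} If $\Gamma^\alpha$ is the part of $\Gamma$ with coset $\alpha$, then $L(\Gamma)\simeq\bigotimes_\alpha L(\Gamma^\alpha)$. Also, $L(\Gamma\sqcup\Gamma')$ is a subquotient of $L(\Gamma)\otimes L(\Gamma')$.

\smallskip\noindent\textbf{(P4)} A \emph{path} of $[s,e]$ is a sequence $s=y^0,y^1,\dots,y^n=e$ with increments $0$ or $1$. The joint eigenvalues of the $A_k(u)$ multiply under tensor products \cite{K}. Each joint eigenvalue on $L(\Gamma)$ has the form
\begin{equation}\label{GT}
A_k(u)=\prod_a\frac{u-s_a}{u-y_a^k}
\end{equation}
for a choice of paths $y_a$ of the columns $[s_a,e_a]$ of $\Gamma$.

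We call $\Gamma$ a \emph{ladder} if its columns have one coset and satisfy $s_1<s_2<\cdots$ and $e_1<e_2<\cdots$. Then $L(\Gamma)$ is a skew module, and it has an eigenbasis indexed by the families of paths with $y_1^k<y_2^k<\cdots$ for all $k$ \cite{NT}. A real ladder gives a unitary module, because the centralizer construction of skew modules commutes with transposition.

\smallskip\noindent\textbf{(P5)} The rational Cherednik algebra $H_N$ at $t=0$ is the subalgebra of $\CC[c_a,p_a,(c_a-c_b)^{-1}]\rtimes\mathfrak S_N$ generated by $\mathfrak S_N$, by $c_1,\dots,c_N$, and by the Dunkl elements $p_a-\sum_{b\ne a}(c_a-c_b)^{-1}(a\,b)$. Every simple $H_N$-module $L$ is isomorphic to the regular representation of $\mathfrak S_N$ \cite{EG}.

For $\gamma\in\CC^N$, the quotient $L/\sum_a(c_a-\gamma_a)L$ is multiplicity free over the stabilizer of $\gamma$. Indeed, by \cite[Theorem 1.2 and the paragraph after it]{Be}, every Verma module $\Delta(\gamma,\rho)$ is free of rank $N!$ over a quotient of the center. Hence $\dim\operatorname{Hom}(\Delta(\gamma,\rho),L^*)\leqslant1$, where $L^*$ is defined using the anti-automorphism that fixes the $c_a$ and inverts permutations.

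\section{Matrices with square zero and matchings}
Let $\mathbf B\subset GL_{2l}$ be the upper triangular subgroup. A \emph{matching} $\pi$ is a partition of $\{1,\dots,2l\}$ into pairs, called arcs. An arc $\{i,i+1\}$ is \emph{short}. Let $X_\pi$ be the matrix with entries $1$ at the positions $(i,j)$, $i<j$, $\{i,j\}\in\pi$, and zeros elsewhere.

We use two results of Melnikov, see \cite{Me}. Every upper triangular $X$ of rank $l$ with $X^2=0$ is $\mathbf B$-conjugate to a unique $X_\pi$. The matrix $X_\pi$ lies in the closure of the orbit of $X_{\pi'}$ if and only if every interval contains at most as many arcs of $\pi$ as of $\pi'$.

Fix a word $\omega\in\{0,1\}^{2l}$, and call $\omega_i$ the \emph{sign} of $i$. Let $\cX_\omega$ be the closure, with its reduced structure, of
\[\{(\eps,X)\mid \eps\ne0,\ X\text{ is upper triangular},\ X_{ii}=\eps\omega_i,\ X^2=\eps X\}.\]
It is $\mathbf B$-stable. A matching is \emph{compatible} with $\omega$ if every arc joins points of different signs.

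\begin{lemma}\label{section}
The projection $\eps\colon\cX_\omega\to\CC$ has a local holomorphic section through $(0,X_\pi)$ if and only if $\pi$ is compatible with $\omega$.
\end{lemma}
\begin{proof}
If $\pi$ is compatible, take $X_\pi+\eps\operatorname{diag}(\omega)$. Conversely, a section $X_\pi+\eps X_1+\cdots$ satisfies $X_\pi X_1+X_1X_\pi=X_\pi$. At an arc $i<j$, the $(i,j)$ entry of this equation is $\omega_i+\omega_j=1$.
\end{proof}

We will use several times that a holomorphic retract of a smooth germ is smooth.

\begin{lemma}\label{main}
Suppose that $\pi$ is compatible with $\omega$ and that $\cX_\omega$ is singular at $(0,X_\pi)$. Then there is a set $S\subset\{1,\dots,2l\}$ with the following properties.
\begin{enumerate}
\item[(a)] Read cyclically along $S$, the sign changes at least six times.
\item[(b)] No point of $S$ lies on a short arc, and no two cyclic neighbors in $S$ form an arc of $\pi$.
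\item[(c)] If $\omega'$ is obtained by exchanging the signs of two points of $S$, then $(0,X_\pi)\in\cX_{\omega'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Place the points on a circle. A \emph{diagram} of $\pi$ is a drawing of the arcs as simple curves in the disc, with no triple points, such that any two meet at most once and transversally. Orient each arc from sign $1$ to sign $0$.

\emph{Step 1. If some diagram has no directed cycle, then $(0,X_\pi)$ is a smooth point.} We use induction on the number of arcs plus the number of crossings. For $l=0$ the variety is a line.

Suppose that $\{i,i+1\}$ is an arc. For $(\eps,X)\in\cX_\omega$ near $(0,X_\pi)$, change the standard basis $b_j$ as follows. Replace $b_i$ by $(X-\eps\omega_{i+1})b_{i+1}$, and replace $b_j$ by $b_j-X_{ij}X_{i,i+1}^{-1}b_{i+1}$ for $j>i+1$. This change is triangular. The new vectors with numbers $i,i+1$ span an $X$-stable plane. The others span the $X$-stable space $\{v\mid v_i=(Xv)_i=0\}$. Thus $X$ becomes
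\[\begin{pmatrix}\eps\omega_i&1\\0&\eps\omega_{i+1}\end{pmatrix}\oplus X^-,\qquad(\eps,X^-)\in\cX_{\omega^-},\]
where $\omega^-$ omits the two letters. So our germ is a retract of a germ of $\mathbf B\times\cX_{\omega^-}$, and the latter is smooth by induction.

Now suppose that there is no short arc. Take a minimal nonempty interval $J$ that is a union of arcs. Some of its arcs cross each other, and none of them crosses an arc outside $J$. Since there is no directed cycle, some crossing has both incoming edges starting on the circle, at points $i<j$ of $J$. These two edges cut the disc in two, so either $[i+1,j-1]$ or $[i,j]$ is a union of arcs. By minimality, $j=i+1$ or $[i,j]=J$. The same applies to a crossing whose outgoing edges both end on the circle. The alternative $[i,j]=J$ cannot occur both times, because the signs differ.

We have found points $i,i+1$ of equal sign that are joined by edges to the same crossing. The equation $X^2=\eps X$ forces $X_{i,i+1}=0$ on $\cX_\omega$. Hence conjugation by the transposition $(i\ i{+}1)$ preserves $\cX_\omega$. It removes this crossing from $\pi$, and induction applies.

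\emph{Step 2. Construction of $S$.} Draw the arcs as straight chords between generic points of the circle. By Step 1 there is a directed cycle. Let $\Sigma$ be the set of chords carrying an edge of the cycle, and let $S$ be the set of their endpoints. Each chord of $\Sigma$ crosses another one. This gives (b).

If there were only two changes of sign, a line would separate the two signs in $S$. A linear function would then increase along all chords of $\Sigma$, which is impossible. Suppose that there are four changes, so that $S$ consists of four blocks. Draw two generic lines through opposite gaps between the blocks. They cut the disc into four sectors. Every chord of $\Sigma$ passes from a sector of sign $1$ directly into an adjacent sector of sign $0$, and ends there. So the cycle stays in one sector, and all chords of $\Sigma$ have an endpoint in the corresponding block. The opposite block is then empty, a contradiction. This proves (a).

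Let $i,j\in S$ have signs $1,0$. Using the cycle, we find a directed path from $i$ to $j$, and we may take it without repeated vertices. Smooth each crossing at which the path turns, respecting orientations, and discard closed curves. The result is a matching $\pi'$ that is compatible with $\omega$ and contains $\{i,j\}$. It is therefore compatible with $\omega'$, and $(0,X_{\pi'})\in\cX_{\omega'}$ by Lemma \ref{section}.

A generic line separating an interval from its complement meets the drawing once for each arc of $\pi$ that leaves the interval. Smoothing does not change this number. So at most that many arcs of $\pi'$ leave the interval, and the interval contains at least as many arcs of $\pi'$ as of $\pi$. Melnikov's criterion gives (c).
\end{proof}

\section{Bethe subalgebras and differential operators}
A \emph{configuration} is a pair $(\Gamma_1,\Gamma_2)$ of finite sets of real columns such that each $\Gamma_i^\alpha$ is a ladder. The columns of $\Gamma_i$ and their endpoints have \emph{color} $i$. Let $m$ be the number of columns and $N$ their total length. We may assume $N>0$.

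Attach a small complex number $\eps_\alpha$ to each coset that occurs. Let $\Gamma_1(\eps)$ be obtained by shifting each $\Gamma_1^\alpha$ by $\eps_\alpha$, and put
\[V(\eps)=L(\Gamma_1(\eps))\otimes L(\Gamma_2),\qquad P(u)=\prod(u-s),\qquad Q(u)=\prod(u-e).\]
The products run over the columns of $\Gamma_1(\eps)\sqcup\Gamma_2$. By (P3), $V(\eps)$ is a fixed polynomial $\gl_n$-module on which $\Y$ acts polynomially in $\eps$. These modules are defined for every $n$.

Let $\theta=x\,d/dx$, and consider on $V(\eps)$ the operator
\[D=\det(1-xC)\sum_{k\geqslant0}x^kh_k(\theta)P(\theta).\]
On one column, $\mathrm S_kT_1(u+1)\cdots T_k(u+k)$ acts as $\mathrm S_k\bigl(1+(E_1+\dots+E_k)/(u-s)\bigr)$, where $E=(E_{ij})$. By $GL_n$-equivariance it is enough to check this for the entry $t_{11}(u+1)\cdots t_{11}(u+k)$, where it follows from $E_{11}^2=E_{11}$. These matrices multiply under $\Delta$. Hence $P(u)h_k(u)$ is a polynomial, and $D$ is a differential operator with power series coefficients:
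\begin{equation}\label{D}
D=\theta^m+\Bigl(\sum_a\frac{E_{aa}c_ax}{1-c_ax}-\sum s\Bigr)\theta^{m-1}+\cdots.
\end{equation}
Identity (P2) becomes
\begin{equation}\label{G}
D\,G(u,x)=\det(1-xC)\,x^u,\qquad G(u,x)=\sum_{j=0}^n(-1)^j\frac{\tau_j(u+j)}{P(u+j)}\,x^{u+j}.
\end{equation}
So, given $P$ and $C$, the operator $D$ and the transfer matrices determine each other. We regard an eigenvalue of $B(C)$ as a scalar differential operator $\chi$. For a $B(C)$-module $W$ we write $W_\chi$ for the largest quotient on which $D$ acts as $\chi$.

\begin{lemma}\label{delete}
The subspace $\ker E_{nn}\subset V(\eps)$ is the $Y(\gl_{n-1})$-module of the same configuration. On it, $D$ equals the operator attached to $\operatorname{diag}(c_1,\dots,c_{n-1})$.
\end{lemma}
\begin{proof}
On this subspace $t_{in}(u)=\delta_{in}$, because this is true for one column and passes to tensor products and subquotients. Thus taking $\ker E_{nn}$ commutes with tensor products. For a ladder, the first claim follows by comparing the eigenvalues in (P4).

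On the subspace we also have $\tau_j=\tau'_j+c_n\tau'_{j-1}$, where primes refer to $\gl_{n-1}$. So $G(u,x)=G'(u,x)-c_nG'(u+1,x)$. Hence $D'$ satisfies \eqref{G}, which determines $D$.
\end{proof}

\begin{lemma}\label{capelli}
The algebra $B(C)$ contains the center of $U(\mathfrak k(C))$. Moreover, with $v_a=-c_ax/(1-c_ax)$, the coefficient of $u^{-2}$ in $\det(1-xC)^{-1}\sum_k(-x)^k\tau_k(u)$ is
\[\sum_av_at^{(2)}_{aa}+\sum_{a<b}v_av_b\,(E_{aa}E_{bb}+E_{bb}-E_{ba}E_{ab}).\]
\end{lemma}
\begin{proof}
The series equals $\sum_J\delta_J(u)\prod_{a\in J}v_a$, where $\delta_J=\sum_{I\subset J}(-1)^{|J\setminus I|}t^I_I$. This is the column determinant of $(t_{ab}(u)e^{-\partial_u}-\delta_{ab})_{a,b\in J}$ applied to $1$. The entries are $E_{ab}u^{-1}-\delta_{ab}\partial_u$, plus terms that lower the degree in $u$ by at least two. So $\delta_J=\kappa_Ju^{-|J|}+\cdots$, where $\kappa_J\in U(\gl_J)$ has symbol $\det(E_{ab})_{a,b\in J}$. The case $|J|=2$ gives the formula.

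Let $\gamma$ be an eigenvalue of $C$. In the coefficient of $u^{-r}$, the pole of order $r$ at $x=1/\gamma$ yields the element $\sum\kappa_J\in B(C)$, summed over the $r$-subsets of $\{a\mid c_a=\gamma\}$. These elements are central in $U(\mathfrak k(C))$, and their symbols generate the invariant polynomials.
\end{proof}

Let $M$ be the space of weight $(1,\dots,1)$ in the $Y(\gl_N)$-module of our configuration. The permutation matrices give an action of $\mathfrak S_N$ on $M$.

Suppose that $V(\eps)_\chi\ne0$. By Lemma \ref{capelli} it is a multiple of one irreducible polynomial $\mathfrak k(C)$-module $\mathbb S_\rho$. Here $\rho$ consists of a partition $\rho_\gamma$ for each eigenvalue $\gamma$ of $C$. Let $\tilde C\in GL_N$ be diagonal, with $\gamma$ repeated $|\rho_\gamma|$ times. Let $[\rho]$ be the corresponding irreducible representation of the stabilizer of $\tilde C$ in $\mathfrak S_N$.

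\begin{lemma}\label{SW}
Let $V'$ and $M'$ come from any configuration with the same $P$ and $N$, possibly the original one. Use the twist $C$ on $V'$ and the twist $\tilde C$ on $M'$. Then $V'_\chi\simeq\mathbb S_\rho^{\oplus k}$ and $M'_\chi\simeq[\rho]^{\oplus k}$ with the same $k\geqslant0$.
\end{lemma}
\begin{proof}
Take a larger diagonal matrix $C^\sharp$ with the same eigenvalues that contains both $C$ and $\tilde C$ as principal submatrices. Let $V^\sharp$ and $V'^\sharp$ be the corresponding modules. By Lemma \ref{capelli}, $\chi$ and $P$ determine the central character of $\mathfrak k(C^\sharp)$ on both $V^\sharp_\chi$ and $V'^\sharp_\chi$. So both are multiples of the same irreducible module.

By Lemma \ref{delete}, $V(\eps)_\chi$ is the sum of the weight spaces of $V^\sharp_\chi$ supported on the indices of $C$. Hence that irreducible module has type $\rho$. In the same way, $V'_\chi$ and $M'_\chi$ are sums of weight spaces of $V'^\sharp_\chi$. Schur--Weyl duality completes the proof.
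\end{proof}

\section{The family of spectra}
In this section $C$ varies in the diagonal torus $\mathbb T\subset GL_N$, except in Proposition \ref{smooth}. Put $\mathcal O=\CC[\mathbb T][\eps]$. Let $\mathcal A$ be the algebra of operators on $M\otimes\mathcal O$ generated by $\mathcal O^{\mathfrak S_N}$ and the coefficients of $D$. It commutes with the diagonal action of $\mathfrak S_N$, and it is finite and torsion free over $\mathcal O^{\mathfrak S_N}$.

Let $\cS$ be the part of $\operatorname{Spec}\mathcal A$ over a small polydisc of values of $\eps$. By \eqref{D}, an eigenvalue $\chi$ determines $\det(1-xC)$. So the points of $\cS$ are the pairs $(\eps,\chi)$ such that $\chi$ occurs on $M$ for some twist.

Call $\eps$ \emph{generic} if all $\eps_\alpha\ne0$. Such points are dense in $\cS$. For generic $\eps$, different ladders have different cosets, so the $A_k$ have simple joint spectrum by (P4). Since $\tau_k/(c_1\cdots c_k)\to A_k$ when all $c_{a+1}/c_a\to0$, the spectrum on $M$ is simple for general $(C,\eps)$. Therefore $\mathcal A$ is reduced, and the $\mathcal A$-module
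\[\mathcal F=(M\otimes\mathcal O)^{\mathfrak S_N}\]
has rank one on every component. It is maximal Cohen--Macaulay, being projective over $\mathcal O^{\mathfrak S_N}$.

For a ladder with columns $[s_a,e_a]$, consider the subspaces of $x^{s_1}\CC[x]$ whose nonzero elements have exactly the orders $s_a$ at zero and exactly the degrees $e_a$. They form an open Richardson variety, which is irreducible of dimension $\sum(e_a-s_a)$ \cite{R}.

\begin{lemma}\label{generic}
Let $\eps$ be generic. Then $(\eps,\chi)\in\cS$ if and only if $\chi$ is the monic operator of order $m$ whose kernel is a direct sum of such subspaces, one for each ladder.
\end{lemma}
\begin{proof}
By \eqref{GT} and (P3), $A_k(u)/P(u)$ has only simple poles. The $GL_N$-conjugates of $A_k$ span all the minors of size $k$, because a highest vector tensored with a lowest vector generates $\Lambda^k\CC^N\otimes(\Lambda^k\CC^N)^*$. So $G(u,x)$ has only simple poles in $u$.

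By \eqref{G}, the residues of $G$ give solutions of $\chi$, and they contain no logarithms. The residue at $u=s$ has order $s$. The residue at $u=e-N$ has degree $e$, since $\tau_N/P=\det C/Q$. As $\chi$ has order $m$, its kernel has the stated form.

Conversely, such a direct sum has Wronskian proportional to $x^{\sum s}\det(1-xC)$ for some $C\in\mathbb T$. The sums form an irreducible variety of dimension $N$. Those that give points of $\cS$ form a closed subset, which maps onto $\mathbb T/\mathfrak S_N$. So this subset is the whole variety.
\end{proof}

We now extend this description to all $\eps$. Fix a coset $\alpha$, and write $\eps$ for $\eps_\alpha$. Put $\ell=(x^\eps-1)/\eps$, with $\ell=\log x$ for $\eps=0$. Let
\[\mathcal E=\bigoplus_k x^k(\CC\oplus\CC\ell),\qquad \nu(x^k)=0,\qquad\nu(x^k\ell)=x^k(1+\eps\ell),\]
where $k\in\alpha$ runs from the smallest beginning to the largest end. Then $\nu^2=\eps\nu$, and $\theta=k+\nu$ on the $k$-th summand. The order and the degree of an element of $\mathcal E$ are the least and the greatest $k$ occurring in it.

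Suppose that $l$ columns have coset $\alpha$. Label their unshifted beginnings by $1,\dots,l$ in decreasing order, and their unshifted ends by $l+1,\dots,2l$ in increasing order. Of two equal beginnings or two equal ends, list the one of color $2$ first. Define $\omega=\omega^\alpha$ by giving sign $1$ to the beginnings of color $1$ and to the ends of color $2$, and sign $0$ to the rest.

\begin{definition}
A \emph{frame} consists, for each $\alpha$, of a point $(\eps,X)\in\cX_\omega$ and a linear map $\iota\colon\CC^l\to\mathcal E$ satisfying the following conditions, where $b_a$ is the standard basis.
\begin{itemize}
\item $X=\left(\begin{smallmatrix}X'&g\\0&X''\end{smallmatrix}\right)$ with $g\in GL_l$, and $\iota X'=\nu\iota$.
\item The order of $f_a=\iota(b_a)$ is the beginning labeled $a$, and the lowest terms of the $f_a$ are linearly independent.
\item The degree of $g_a=\iota(gb_a)$ is the end labeled $l+a$, and the highest terms of the $g_a$ are linearly independent.
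\end{itemize}
\end{definition}

The equation $X^2=\eps X$ gives $X'g=g(\eps-X'')$. So on $U_\alpha=\operatorname{Im}\iota$ the operator $\nu$ has matrix $X'$ in the basis $f_a$ and matrix $\eps-X''$ in the basis $g_a$. In both matrices the diagonal entries are $\eps$ for color $1$ and $0$ for color $2$.

\begin{proposition}\label{model}
The space $\widehat\cS$ of frames is smooth over $\prod_\alpha\cX_{\omega^\alpha}$. Sending a frame to the monic operator with kernel $\bigoplus U_\alpha$ defines a holomorphic map $\widehat\cS\to\cS$. This map has a local section near every point of $\cS$.
\end{proposition}
\begin{proof}
The maps $\iota$ with $\iota X'=\nu\iota$ are exactly
\[\iota(v)=\sum_kx^k\bigl(\lambda_k(v)+\lambda_k(X'v)\ell\bigr),\qquad\lambda_k\in(\CC^l)^*.\]
The bounds on orders and degrees say that $\lambda_k$ kills the $b_a$ with beginning greater than $k$ and the $gb_a$ with end less than $k$; note that both sets span $X'$-stable subspaces. For a frame these vectors are linearly independent, because their images are. Where they are independent, the allowed $(\lambda_k)$ form a vector bundle. The remaining conditions are open. This proves the first claim. In particular, $\widehat\cS$ is reduced, and the frames with generic $\eps$ are dense in it.

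For generic $\eps$, the eigenspaces of $\nu$ in the $U_\alpha$ are subspaces as in Lemma \ref{generic}, so we get a point of $\cS$. By continuity, the Wronskian of any frame is $x^{\sum s}$ times a polynomial of degree at most $N$. Its extreme coefficients are nonzero, since they are given by the Wronskians of the lowest and of the highest terms. Thus the operator and the point of $\mathbb T/\mathfrak S_N$ depend holomorphically on the frame. By density we always get a point of $\cS$.

It remains to construct sections. By Lemma \ref{generic} and density, at every point of $\cS$ the coefficients of $\det(1-xC)\chi$ are polynomials of degree at most $N$. Also, $\chi$ equals $P(\theta)$ at $x=0$ and $Q(\theta)$ at $x=\infty$. The kernel of $\chi$ in $\bigoplus_\alpha\mathcal E$ has dimension at least $m$ by semicontinuity, and hence exactly $m$. Since $\cS$ is reduced, these kernels form a vector bundle $\bigoplus U_\alpha$. It is $\nu$-stable by density.

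The lowest term of a solution is killed by $P(\theta)$. A count of dimensions shows that the lowest terms fill $\ker P(\theta)$. So the filtration by order consists of subbundles. Locally we can choose $f_a$ with lowest term $x^{k+\eps}$ for color $1$ and $x^k$ for color $2$. If both colors begin at $k$, we take the lowest terms $x^k$ and $x^k\ell$ instead. Choose the $g_a$ in the same way, using $Q(\theta)$. The resulting $(\eps,X)$ lies in $\cX_\omega$ for generic $\eps$, and therefore always.
\end{proof}

At a point $(0,\chi)\in\cS$, the flags spanned by the $f_a$ and by the $g_a$ depend only on $U_\alpha$, and not on the colors. The matrix $X$ has rank $l$ and square zero. So $\chi$ determines a matching $\pi^\alpha(\chi)$ for each coset. Two equal beginnings, or two equal ends, form a short arc of it, because $\nu\neq0$ on each summand of $\mathcal E$.

\begin{proposition}\label{smooth}
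Let $C\in GL_n$ be diagonal, and let $\chi$ be an eigenvalue of $B(C)$ on $V(0)$. Suppose that each $\cX_{\omega^\alpha}$ is smooth at $(0,X_{\pi^\alpha(\chi)})$. Then $V(0)_\chi$ is an irreducible $\mathfrak k(C)$-module.
\end{proposition}
\begin{proof}
By Lemma \ref{SW}, $(0,\chi)\in\cS$. Let $\mathfrak m\subset\mathcal A$ be its maximal ideal. By Proposition \ref{model}, the germ of $\cS$ at this point is a retract of a smooth germ, so it is smooth. A maximal Cohen--Macaulay module over a regular local ring is free. Hence $\dim\mathcal F/\mathfrak m\mathcal F=1$.

On $M$ we have $E_{aa}E_{bb}+E_{bb}-E_{ba}E_{ab}=1-\sigma_{ab}$, where $\sigma_{ab}$ is the permutation matrix of $(a\,b)$. Take the residue at $x=1/c_a$ in Lemma \ref{capelli}, rescale it, and add a scalar. We find that for regular twists in $\mathbb T$ the operators
\[p_a=c_a^{-1}\Bigl(t^{(2)}_{aa}+\sum_{b\ne a}(1-\sigma_{ab})\Bigr)+\sum_{b\ne a}\frac{\sigma_{ab}}{c_a-c_b}\]
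belong to the image of the Bethe subalgebra. So they commute with each other and with $\mathcal A$. They are permuted by the diagonal action of $\mathfrak S_N$. In the Dunkl elements the singular terms combine into divided differences, so these elements preserve $M\otimes\mathcal O$. Thus $H_N$ acts on $M\otimes\mathcal O$ and commutes with $\mathcal A$.

The finite-dimensional $H_N$-module $L=(M\otimes\mathcal O)/\mathfrak m(M\otimes\mathcal O)$ has a one-dimensional space of $\mathfrak S_N$-invariants. By (P5) it is simple, and $M_\chi=L/\sum(c_a-\tilde c_a)L$ is multiplicity free. So $k=1$ in Lemma \ref{SW}.
\end{proof}

\section{Unitarity and reality of the spectrum}
A \emph{chain} is a set of real columns of lengths $0,\dots,n$ that is totally ordered by $\prec$. The next two lemmas adapt arguments of \cite{MTV1}.

\begin{lemma}\label{unitary}
If $\Gamma$ is a chain, then $L(\Gamma)$ is unitary.
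\end{lemma}
\begin{proof}
A chain with one coset is a ladder, and (P4) applies. Otherwise split $\Gamma=\Gamma'\sqcup\Gamma''$ between two neighbors with different cosets. By induction both parts give unitary modules. For $[s,e]\in\Gamma'$ and $[s',e']\in\Gamma''$ we have $s'>e$ or $e'>s+n$. Either inequality forces every path of the first column to stay below every path of the second. This remains true when $\Gamma''$ is shifted by $z\geqslant0$. Counting dimensions by (P3) and (P4), we see that $L(\Gamma')\otimes L(\Gamma''+z)$ is irreducible for all $z\geqslant0$.

This module has a real highest weight. So it has a nondegenerate Hermitian form for which $t_{ij}$ is adjoint to $t_{ji}$, unique up to a real factor. Normalize the form to have norm one and to be positive on the highest vector. It then depends continuously on $z$, so its signature is constant. As $z\to\infty$, the rational functions $t_{ij}(u)$ and $t_{ij}(u+z)$ tend to $t_{ij}(u)\otimes1$ and $1\otimes t_{ij}(u)$. Any limit of the forms is therefore a nonzero multiple of the product form. Hence all the forms are definite.
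\end{proof}

\begin{lemma}\label{real}
Let $V_1,V_2$ be unitary. Then $B(C)$ acts semisimply with real spectrum on $V_1$ for real diagonal $C$, and on $V_1\otimes V_2$ for positive $C$.
\end{lemma}
\begin{proof}
The first claim follows from (P1). For the second, conjugate by the action of $C^{1/2}$ on $V_1$. This turns $\tau_k=\sum_{I,J}c_I\,t^I_J\otimes t^J_I$ into $\sum_{I,J}(c_Ic_J)^{1/2}\,t^I_J\otimes t^J_I$, whose coefficients are self-adjoint.
\end{proof}

We turn to the converse, starting with $n=2$.

\begin{lemma}\label{rank1}
Let an irreducible $Y(\gl_2)$-module have highest weight $(\lambda_1,\lambda_2)$ and Drinfeld polynomial $\Pi$, so that $\lambda_1(u)/\lambda_2(u)=\Pi(u+1)/\Pi(u)$. Suppose that $t_{11}(u)+qt_{22}(u)$ has real spectrum for all $q>0$ (respectively, all $q<0$). Then the roots of $\Pi$ are real, and no three (respectively, no two) of them, counted with multiplicity, lie in an interval of length less than one.
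\end{lemma}
\begin{proof}
The series $\lambda_1,\lambda_2$ are real. We may assume $\Pi\ne1$. Write $\lambda_1/\lambda_2=a/d$ with coprime monic polynomials $a,d$. The module is a product of evaluation modules, up to a scalar series. So a scalar multiple $\tilde T(u)$ of $T(u)$ is polynomial and has highest weight $(a,d)$.

Let $v$ be the highest vector, and let $a(w)=qd(w)$. The vector $\tilde t_{21}(w)v$ is nonzero, since $\tilde t_{12}(u)$ sends it to $\frac{d(u)a(w)-d(w)a(u)}{u-w}v$. By the defining relations, it is an eigenvector of $t_{11}+qt_{22}$ with eigenvalue
\[\lambda_1(u)+q\lambda_2(u)-\frac{\lambda_1(u)-q\lambda_2(u)}{u-w}.\]
Hence $w$ is real. Letting $q\to0$ shows that the roots of $a$, and so those of $\Pi$, are real.

For nonreal $w$, the argument of $\Pi(w+1)/\Pi(w)$ is, up to sign, the sum of the angles under which the segments $[z-1,z]$ are seen from $w$, where $z$ runs over the roots. This sum tends to $0$ at infinity. Near a common interior point of $r$ segments it exceeds any number less than $r\pi$. For $r=3$ it therefore takes the value $2\pi$, and for $r=2$ the value $\pi$. This gives a nonreal $w$ with $q>0$ or $q<0$, respectively.
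\end{proof}

\begin{proposition}\label{converse}
Let $\Gamma$ have lengths in $\{1,\dots,n-1\}$. Suppose that $B(C)$ has real spectrum on $L(\Gamma)$ for all real diagonal $C$ with a fixed pattern of signs. Then $\Gamma$ is real and has width at most two. If both signs occur, the width is at most one.
\end{proposition}
\begin{proof}
Fix $1\leqslant r<n$. By the quantum Sylvester theorem \cite[\S1.12]{M}, the minors $t^{1\dots r-1,i}_{1\dots r-1,j}(u)$ with $i,j\in\{r,r+1\}$ define an action $T^\sharp$ of $Y(\gl_2)$, with quantum determinant $A_{r+1}(u)A_{r-1}(u-1)$. Fix $c_{r+1}/c_r=q$, and let the other ratios $c_{a+1}/c_a$ tend to zero. Then $\tau_r/(c_1\cdots c_r)$ tends to $t^\sharp_{11}+qt^\sharp_{22}$. If both signs occur, we first permute the entries of $C$ to make $q<0$. So Lemma \ref{rank1} applies to every composition factor of this action.

Consider
\[\phi(u)=\frac{A_r(u)A_r(u+1)}{A_{r+1}(u+1)A_{r-1}(u)}=\frac{t^\sharp_{11}(u)\,t^\sharp_{11}(u+1)}{\operatorname{qdet}T^\sharp(u+1)}.\]
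By \eqref{GT}, its eigenvalues have the form $F(u+1)/F(u)$. A path contributes to $F$ the factor $u-y^r$ if its $r$-th and $(r+1)$-st increments are $1,0$. It contributes the inverse factor if they are $0,1$, and nothing otherwise. Apply the same description to a composition factor for $Y(\gl_2)$ in which the eigenvalue occurs. It shows that $F$, if it is a polynomial, divides the Drinfeld polynomial of that factor. So such an $F$ satisfies the conclusion of Lemma \ref{rank1}.

For each coset choose an ordering of $\{1,\dots,n\}$ in which $r$ precedes $r+1$. Give each column of length $k$ the path that rises at the first $k$ indices of this ordering. These paths describe an extremal weight vector of $L(\Gamma^\alpha)$. By (P3) and (P4), together they give an eigenvalue on $L(\Gamma)$, and its $F$ is a polynomial. For the standard orderings, the roots of $F$ are the ends of the columns of length $r$. Hence $\Gamma$ is real.

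Now take two or three pairwise incomparable columns $[s_a,e_a]$. Their intervals $(s_a,e_a)$ meet pairwise, and so do the intervals $(e_a-n,s_a)$. Thus
\[I=(\max s_a,\min e_a)\qquad\text{and}\qquad I'=(\max e_a-n,\min s_a)\]
are nonempty. We claim that there are $\xi\in I$ and $\eta\in I'$ with $\xi-\eta\in\ZZ$. Two of the four endpoints come from the same column, so they are congruent modulo $\ZZ$. The claim is clear if they bound one interval, are both left endpoints, or are both right endpoints. In the remaining case all $s_a$ or all $e_a$ are equal, and then all four endpoints are congruent.

Put $r=\xi-\eta$, and let $y_a$ be the point of $s_a+\ZZ$ in $[\xi,\xi+1)$. Then $1\leqslant y_a-s_a\leqslant r$ and $0\leqslant e_a-y_a\leqslant n-r-1$. Let
\[J_a=\{r-(y_a-s_a)+1,\dots,r\}\cup\{r+2,\dots,r+1+e_a-y_a\}.\]
Incomparable columns with the same coset are nested, and so are their sets $J_a$. We can therefore choose the orderings above so that each $J_a$ is an initial segment. Then $F$ has all the roots $y_a\in[\xi,\xi+1)$. Lemma \ref{rank1} gives the bounds on the width.
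\end{proof}

\section{Simple spectrum}
We first show that reality restricts the matchings. The mechanism is that of Rellich's theorem on analytic families of self-adjoint operators.

\begin{lemma}\label{rellich}
Let $\Gamma_1,\Gamma_2$ be chains, let $C$ be positive, and let $\chi$ be an eigenvalue on $V(0)$. Then each $\pi^\alpha(\chi)$ is compatible with $\omega^\alpha$.
\end{lemma}
\begin{proof}
Vary only $\eps=\eps_\alpha$. For small real $\eps$ the set $\Gamma_1(\eps)$ is still a chain, so the spectrum is real by Lemmas \ref{unitary} and \ref{real}. Take a branch $\eps=t^r$, $\chi(t)$ of the joint eigenvalues on $V(\eps)$, with $\chi(0)=\chi$. Its coefficients are real both for $t\in\mathbb R$ and for $t\in e^{\pi i/r}\mathbb R$. Hence they are power series in $t^r=\eps$.

By Lemma \ref{SW} this branch lies in $\cS$. By Proposition \ref{model} it lifts to frames, and so gives a section of $\cX_{\omega^\alpha}\to\CC$. Conjugate it by an element of $\mathbf B$ and apply Lemma \ref{section}.
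\end{proof}

Exchanging two different signs in $\omega^\alpha$ amounts to changing the colors of two endpoints. Each color still has equally many beginnings and ends in $\alpha$. We pair them in increasing order to form the new columns.

\begin{lemma}\label{exchange}
Let $\Gamma_1,\Gamma_2$ be chains. Let $S$ be a set of endpoints in $\alpha$ along which the sign changes cyclically at least six times. Suppose that every exchange of signs within $S$ gives a configuration with all lengths in $\{0,\dots,n\}$. Then some exchange of two cyclic neighbors in $S$ with different signs gives two chains.
\end{lemma}
\begin{proof}
A \emph{cut} is a pair $(\xi,\xi')$ of real numbers outside $\alpha$, with $\xi'=\xi$ (first kind) or $\xi'=\xi+n$ (second kind). Its left side consists of the beginnings less than $\xi$ and the ends less than $\xi'$ in $\alpha$. The other endpoints in $\alpha$ form its right side. Let $d_i$ be the number of beginnings of color $i$ on the left minus the number of ends of color $i$ on the left. When all lengths lie in $\{0,\dots,n\}$,
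\begin{equation}\label{cut}
d_i\geqslant0\ \text{ for the first kind},\qquad d_i\leqslant0\ \text{ for the second kind}.
\end{equation}

Consider two neighbors in $\Gamma_i$, of which $\beta=[s,e]$ has coset $\alpha$ and $R=[s_0,e_0]$ does not. Attach to them the following cut:
\[\begin{array}{lll}
R\prec\beta:&(e_0,e_0)\ \text{ if }s>e_0,&(s_0,s_0+n)\ \text{ otherwise};\\[2pt]
\beta\prec R:&(s_0,s_0)\ \text{ if }s_0>e,&(e_0-n,e_0)\ \text{ otherwise}.
\end{array}\]
From now on we use only these cuts. We say that this cut has color $i$ and \emph{index} $k$, where $k$ is the number of columns of $\Gamma_i^\alpha$ preceding $R$. In each of the four cases, these $k$ columns have both endpoints on the left, and the other columns of $\Gamma_i^\alpha$ have both endpoints on the right. So $d_i=0$.

An exchange of two beginnings, or of two ends, preserves the number of columns of each color. Put the new columns of coset $\alpha$ in the places of the old ones. By transitivity, we get chains as soon as the relations between neighbors $\beta$ and $R$ survive. Such a relation survives if its cut does not separate the exchanged points, because the new $\beta$ then stays on the same side of the cut.

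\emph{On one side of each cut, the points of $S$ have at most one sign.} Otherwise there are exchanges within $S$ that turn $d_i=0$ into $1$ and into $-1$. One of them contradicts \eqref{cut}.

Call a pair \emph{inner} if it consists of two consecutive beginnings of $S$, or two consecutive ends of $S$, with different signs. There are at least four inner pairs. If one of them is separated by no cut, we are done, so assume that each is separated by some cut. By the previous paragraph, each is then the leftmost or the rightmost inner pair among the beginnings or among the ends. So there are exactly two inner pairs of beginnings and two of ends. To reach six changes, the least beginning and the least end in $S$ must have different signs. They thus have the same color, which by symmetry we take to be $2$.

Let $s<s'$ and $e<e'$ be the leftmost inner pairs of beginnings and of ends. Both have colors $2,1$. Let $(\xi_1,\xi_1')$ be any cut separating $s,s'$. Both signs occur on its right side. So its left side has only the sign of $s$, and $e$ lies on the right. Similarly, any cut $(\xi_2,\xi_2')$ separating $e,e'$ has $s$ on the right. Thus
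\[\xi_2<s<\xi_1,\qquad\xi_1'<e<\xi_2'.\]
It follows that the first cut is of the first kind and the second is of the second kind. Exchanging $s,s'$ lowers $d_2$ at the first cut, and exchanging $e,e'$ raises $d_2$ at the second. By \eqref{cut}, $d_2\ne0$ at both, so both have color $1$. Let $k_1,k_2$ be their indices. Counting beginnings gives $k_1\geqslant k_2$, and counting ends gives $k_1\leqslant k_2$.

So all cuts that separate either pair have color $1$ and the same index $k$. There are at most two such cuts: one from a relation $\beta_k\prec R$ and one from a relation $R'\prec\beta_{k+1}$, where $\beta_j$ is the $j$-th column of $\Gamma_1^\alpha$. Both must occur, and each separates exactly one of our two pairs.

Exchange the pair separated by the cut of $\beta_k\prec R$. This is the only relation that could fail. But $s>\xi_2$ and $e>\xi_1'$, so the first $k$ beginnings and the first $k$ ends of color $1$ do not change. Hence $\beta_k$ does not change, and the relation survives.
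\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A unitary module has a real highest weight. After multiplying $T(u)$ by a real series we may assume that $V_i=L(\Gamma_i)$. By Lemma \ref{real} and Proposition \ref{converse}, both $\Gamma_i$ are chains. Lemma \ref{real} also gives semisimplicity and reality. So the eigenspace of an eigenvalue $\chi$ is isomorphic to $V(0)_\chi$. By Proposition \ref{smooth}, it suffices to prove that $\cX_\omega$ is smooth at $(0,X_\pi)$, where $\omega=\omega^\alpha$ and $\pi=\pi^\alpha(\chi)$.

Suppose that $V_2$ is trivial. Then $\omega=1^l0^l$, and $X'=X''=0$ at $\eps=0$. So $\pi$ is compatible with $\omega$. There are only two changes of sign, and Lemma \ref{main} gives smoothness. This case does not use positivity.

In general, $\pi$ is compatible with $\omega$ by Lemma \ref{rellich}. Suppose that the point is singular, and take $S$ from Lemma \ref{main}. Let $\omega'$ be obtained by any exchange within $S$. By property (b), equal endpoints keep their different colors. By property (c), a frame at $(0,\chi)$ is also a frame for $\omega'$.

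The first paragraph of the proof of Proposition \ref{model} applies to $\omega'$, and shows that frames with generic $\eps$ exist. So the new beginnings and ends of each color are the orders and the degrees of an eigenspace of $\nu$. Hence the new lengths are nonnegative, and we have a configuration $(\Gamma_1',\Gamma_2')$. At $\eps=0$ it has the same $P$ and $N$ as before.

Proposition \ref{model} now shows that $M'_\chi\ne0$. By Lemma \ref{SW}, $\chi$ is an eigenvalue of $B(C)$ on the $\Y$-module $L(\Gamma_1')\otimes L(\Gamma_2')$. In particular this module is nonzero, so all lengths are at most $n$.

Thus Lemma \ref{exchange} applies. For some cyclic neighbors $i,j\in S$ with different signs, both $\Gamma_1'$ and $\Gamma_2'$ are chains. By Lemma \ref{rellich}, $\pi$ is compatible with $\omega'$ as well as with $\omega$. These words differ only at $i$ and $j$, so $\{i,j\}$ is an arc of $\pi$. This contradicts property (b).
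\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{converse} gives (1)$\Rightarrow$(4). By Dilworth's theorem, a multiset of width at most two is a union of two chains. So (4)$\Rightarrow$(3) follows from (P3) and Lemma \ref{unitary}. Theorem \ref{A} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) holds by continuity. The last assertion follows in the same way from the second parts of Proposition \ref{converse} and Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Up to a real series, $V=L(\Gamma)$, where $\Gamma$ consists of the unit columns tiling the segments $[-a_i,-b_i]$. For $n=2$, two unit columns are incomparable exactly when their interiors meet. So the width is the largest number of intervals $(b_i,a_i)$ with a common point. Part (1) follows from Theorems \ref{A} and \ref{B}. At the identity we use that $E_{11}-E_{22}$ has simple spectrum on an irreducible $\gl_2$-module.

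If the width is one, Theorem \ref{A} covers all points of $Z'$ except $\operatorname{diag}(1,0)$ and $\operatorname{diag}(0,1)$. At these points the algebra is conjugate to the one generated by $A_1$ and $A_2$, which has simple spectrum by (P4).

Conversely, suppose that the spectrum is simple on all of $Z'$. The module is defined over $\mathbb R$, so nonreal eigenvalues come in conjugate pairs, and their number is locally constant. It is zero at $\operatorname{diag}(1,0)$, and $Z'$ is connected. Hence the spectrum is always real, and Theorem \ref{B} gives width one.
\end{proof}

\end{document}
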